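\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rN}{\mathbb{R}}
\newcommand{\cN}{\mathbb{C}}
\newcommand{\uS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Og}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}

\title[Exact Reconstruction from Incomplete Data]{When Can Incomplete X-ray Data Be Inverted Without Artifacts?}
\author{Claude}
\date{Autonomous unpublished manuscript}

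\begin{document}

\begin{abstract}
We consider planar X-ray tomography of an object supported in a known convex set, when only an arbitrary open set of lines is measured. We give a necessary and sufficient condition for the object to be exactly and stably reconstructible at a point. Every line through the point must belong to a complete family of measured lines, a complex-analytic generalization of an untruncated fan-beam projection. We also characterize the data sets that determine the object uniquely, in terms of spectra of pairs of self-adjoint operators.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A planar X-ray scanner measures integrals of an attenuation function $f$ along lines. We write $(\theta,s)$ for the line $\{y: y\cdot\theta=s\}$, where $\theta=(\cos\phi,\sin\phi)\in\uS^1$ and $s\in\rN$. The measurements are then values of the Radon transform
$$\mR f(\theta,s)=\int_{\rN}f(s\theta+\sigma\theta^\perp)\,d\sigma .$$
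If all lines are measured, $f$ is recovered by filtered back-projection (see \cite{Nat}):
\begin{equation}\label{E:FBP}
f(x)=\frac1{4\pi}\int_{\uS^1}\Lambda_s\mR f(\theta,x\cdot\theta)\,d\theta,\qquad \Lambda_s=\partial_s\mH .
\end{equation}
Here $\mH g(\theta,s)=\frac1\pi\,\mathrm{p.v.}\!\int g(\theta,\sigma)(s-\sigma)^{-1}d\sigma$ is the Hilbert transform.

\medskip

In practice lines are often missing, because the angular range is limited, the detector is too short, or some rays are blocked. Applying \eqref{E:FBP} to such data produces artifacts. For limited angle data, they were analyzed by Katsevich \cite{Kat} and by Frikel and Quinto \cite{FQ}, and Nguyen \cite{Ng} estimated their strength for general singularities. Borg, Frikel, J{\o}rgensen and Quinto \cite{BFJQ} described the artifacts for arbitrary sets of missing lines. These works concern particular reconstruction operators. Behind them is the question of which errors are due to the algorithm and which are forced by the data.

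\medskip

We study this question for {\bf the incomplete data problem}: \emph{$f$ is supported in a known compact convex set $\Og$, and $\mR f$ is known on an open set $A$ of lines.} It has two parts.
\begin{itemize}
\item[Q.1)] At which points $x$ can $f(x)$ be computed exactly and stably from the data?
\item[Q.2)] When do the data determine $f$ at all?
\end{itemize}

For Q.1, microlocal analysis gives a necessary condition: every line through $x$ must be measured \cite{Q93}. The interior problem for concentric discs shows that this is not enough \cite{Nat}. Two sufficient conditions are the basis of region-of-interest tomography. The first asks that every line through $x$ belong to an untruncated fan-beam projection, whose source may be physical or virtual \cite{NDCK,CNGR}. The second, used in the two-step Hilbert transform method, asks that $x$ lie on a segment with endpoints outside $\Og$, and that all lines meeting this segment be measured \cite{NCP}. For untruncated cone-beam data in three dimensions one has Tuy's condition \cite{Tuy}. For truncated data in the plane, the relation between the measured lines and the largest reconstructible region has remained an open question; see \cite{CGDMM} and the survey \cite{CD}.

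\medskip

For Q.2, uniqueness is classical for limited angle data \cite{Nat}. It also holds when one measures all lines through an open set on which $f$ is known \cite{DNCK,CNDK,IM}. In the interior problem one measures the lines meeting a convex set inside $\Og$, and it had been conjectured that uniqueness always fails (see \cite[Conjecture 7.1]{ABKVY}). H\"agg \cite{Hagg} recently disproved this, showing that it fails exactly when an ellipse fits between the two sets. We know of no earlier criterion for general $A$.

\medskip

In this article, we answer both questions for every $\Og$ and $A$. Our main result, Theorem~\ref{T:Exact}, says that $f(x)$ can be computed exactly and stably if and only if every line through $x$ belongs to a \emph{complete family} of measured lines. The basic examples are the algebraic curves in the space of complex lines whose members meeting $\Og$ are all real and measured. Fan-beam projections are curves of degree one, and the two-step Hilbert transform method comes from curves of degree two.

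The criterion also proves impossibility. When a circular field of view covers one piece of the boundary of the object, Corollary~\ref{C:FOV} shows that no method is exact and stable outside the region reached by the known ones. Theorem~\ref{T:Unique} answers Q.2, and shows that uniqueness always implies H\"older stability at the points through which all lines are measured.

\medskip

Section~\ref{S:Basic} collects the notions from complex analysis that we need. The results are stated and interpreted in Section~\ref{S:Main}. Sections~\ref{S:Model} and \ref{S:Proof} contain the proof of Theorem~\ref{T:Exact}, and Section~\ref{S:Proof2} that of Theorem~\ref{T:Unique}.

\section{Basic notions in complex analysis}\label{S:Basic}

Throughout, $\Og\subset\rN^2$ is compact and convex, with nonempty interior $\Og^\circ$. We denote by $\mD_\Og$ the space of smooth functions on $\rN^2$ supported in $\Og$. The dot product on $\cN^2$ is bilinear. Constants $C$ never depend on $f$.

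\subsection{Complex lines}
A {\bf complex line} is a nonzero affine function
$$\ell(y)=\tau-\xi\cdot y,\qquad(\tau,\xi)\in\cN\times\cN^2,$$
taken up to a complex factor. The complex lines form a complex projective plane $\bP$. Those with a real representative form the set $\bP_\rN$ of {\bf real lines}. It consists of the ordinary lines, for which $(\tau,\xi)=(s,\theta)$, and of the line at infinity $\ell\equiv1$. We identify sets of ordinary lines with even subsets of $\uS^1\times\rN$.

We say that $\ell$ {\bf meets} a set $B\subset\rN^2$ if it vanishes at a point of $B$, and that it {\bf misses} $B$ otherwise. A non-real line vanishes at no more than one point of $\rN^2$. The non-real lines meeting an open set form an open subset of $\bP$. So does
$$\Og^*=\{\ell\in\bP:\ \ell\text{ misses }\Og\}.$$

Let $p$ be an ordinary line and $y^0\in p$. Choose Euclidean coordinates in which $y^0=0$ and $p=\{y_1=0\}$, and put
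$$\ell_z(y)=z_1+z_2y_2-y_1,\qquad z\in\cN^2 .$$
We call $z$ the {\bf chart at $(p,y^0)$}. A real point $z=t$ is the line
\begin{equation}\label{E:chart}
\theta=(1+t_2^2)^{-1/2}(1,-t_2),\qquad s=(1+t_2^2)^{-1/2}\,t_1 .
\end{equation}

\begin{lemma}\label{L:wedge}
Assume that $y^0\in\Og^\circ$. There are $r_0,C_0>0$ such that the following holds for $|z|\le r_0$. If $z$ is real, then $\ell_z$ meets $\Og^\circ$ at $(z_1,0)$. If $\ell_z$ misses $\Og^\circ$, then
$$|\im z|\le C_0|\im z_1| .$$
\end{lemma}

\begin{proof}
Let $\Og^\circ$ contain the disc $|y|\le2c$. Suppose that $|\im z_1|<c|\im z_2|$. Then $\ell_z$ vanishes at the point with $y_2=-\im z_1/\im z_2$ and $y_1=\re z_1+y_2\re z_2$. This point lies in the disc if $r_0$ is small. So we can take $C_0=1+1/c$.
\end{proof}

For $0<r\le r_0$ and $t\in\rN^2$, we will use the barrier
$$\beta_t(z)=\re\big((z-t)\cdot(z-t)\big)+2rC_0|\im z_1| .$$
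It is pluriharmonic where $\im z_1\ne0$, and its first term equals $|\re z-t|^2-|\im z|^2$. Lemma~\ref{L:wedge} therefore gives
\begin{equation}\label{E:barrier}
\beta_t(z)\ge|z-t|^2\quad\text{if $|z|\le r$ and $\ell_z$ is real or misses $\Og^\circ$.}
\end{equation}

\subsection{The Fantappi\`e transform}
The Fantappi\`e transform of $f\in\mD_\Og$ (see \cite{APS}) is
$$F(\ell)=\int\frac{f(y)}{\ell(y)}\,dy,\qquad \ell\in\Og^* .$$
It is holomorphic and homogeneous of degree $-1$ in $(\tau,\xi)$. We write $F(\theta,s)$ for its value at $(\tau,\xi)=(s,\theta)$, where $s$ may be complex, and $F(z)$ for $F(\ell_z)$. The function $F(\theta,\cdot)$ is the Cauchy integral of $\mR f(\theta,\cdot)$. Hence
\begin{equation}\label{E:Plemelj}
F(\theta,s\pm i0)=\pi\mH\mR f(\theta,s)\mp i\pi\mR f(\theta,s).
\end{equation}
In a chart, with $(\theta,s)$ given by \eqref{E:chart}, we put
$$a(t)=\pi(1+t_2^2)^{-1/2}\,\mH\mR f(\theta,s),\qquad b(t)=\pi(1+t_2^2)^{-1/2}\,\mR f(\theta,s).$$

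\begin{lemma}\label{L:bv}
Let $f\in\mD_\Og$ be real. Let $z^n\to t\in\rN^2$, with $\ell_{z^n}\in\Og^*$. Then
$$\re F(z^n)\to a(t),\qquad|\im F(z^n)|\to|b(t)| .$$
If moreover $y^0\in\Og^\circ$, $|z^n|\le r_0$ and $\im z^n_1>0$, then $\im F(z^n)\to-b(t)$.
\end{lemma}

\begin{proof}
Let $J(w,y_2)=\int f(y_1,y_2)(w-y_1)^{-1}dy_1$. This function is bounded, and it is continuous in $w$ up to the real axis from either side. Its two boundary values at a real $w$ agree unless $(w,y_2)\in\Og^\circ$. We have
$$F(z)=\int J(z_1+z_2y_2,\,y_2)\,dy_2 .$$
The chord $\Og\cap\{\re\ell_{z^n}=0\}$ is connected, and $\im\ell_{z^n}$ has no zero on it. After passing to a subsequence, $\im\ell_{z^n}$ has on the chord a sign $\pm$ independent of $n$. (Either sign may be used if the chord is empty.)

If $(t_1+t_2y_2,y_2)\in\Og^\circ$, then $(\re(z_1^n+z_2^ny_2),y_2)$ lies on the chord for large $n$. Hence, for every $y_2$,
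$$J(z_1^n+z_2^ny_2,y_2)\to J(t_1+t_2y_2\pm i0,y_2).$$
By dominated convergence and \eqref{E:Plemelj}, $F(z^n)\to F(t_1\pm i0,t_2)=a(t)\mp ib(t)$.

In the last case of the lemma, the chord contains $(\re z_1^n,0)$. At that point $\im\ell_{z^n}=\im z_1^n>0$.
\end{proof}

\subsection{Pseudoconcave sets}
\begin{defi}
A relatively closed subset $Z$ of an open set in $\bP$ is {\bf pseudoconcave} if, for every $q\in Z$, no strictly plurisubharmonic $C^2$ function defined near $q$ has a local maximum on $Z$ at $q$.
\end{defi}

Every complex curve is pseudoconcave. In dimension two, these sets are the complements of pseudoconvex open sets \cite{Sl}. We will only use the definition and the following maximum principle.

\begin{lemma}\label{L:max}
Let $Z_1$ be a relatively open subset of a pseudoconcave set, contained in an affine chart of $\bP$. Let $u$ be pluriharmonic near $Z_1$. Assume that $\limsup u\le M$ along every sequence in $Z_1$ that leaves all compact subsets of $Z_1$. Then $u\le M$ on $Z_1$.
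\end{lemma}

\begin{proof}
Otherwise, there are $q\in Z_1$ and $M'$ with $u(q)>M'>M$. The set $Z_1\cap\{u\ge M'\}$ is compact. For small $\delta>0$, the strictly plurisubharmonic function $u+\delta|z|^2$ attains its maximum over this set at a point where $u>M'$. That point is a local maximum on $Z_1$, which is impossible.
\end{proof}

\section{Statement of the main results, their interpretation, and organization of the proofs}\label{S:Main}

A {\bf data set} is an open set $A\subset\bP_\rN$ that contains every real line missing $\Og$. (On those lines, $\mR f$ is known to vanish.) Its complement $K=\bP_\rN\setminus A$ is the compact set of {\bf missing lines}. Below, $A'$ always denotes a compact set of ordinary lines contained in $A$. The norm $\|g\|_{C^k(A')}$ is the maximum over $A'$ of the derivatives of $g$ of order at most $k$.

\begin{defi}
A point $x\in\Og^\circ$ is {\bf exactly reconstructible} from $A$ if there are $A'$, $k$ and $C$ such that
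\begin{equation}\label{E:exact}
|f(x)|\le C\|\mR f\|_{C^k(A')}\quad\text{for all } f\in\mD_\Og .
\end{equation}
\end{defi}

By the Hahn--Banach theorem, this means that there is an inversion formula $f(x)=\langle w,\mR f\rangle$, where $w$ is a distribution compactly supported in $A$. Such a formula has no artifacts, and it amplifies errors in the data no more than a finite number of differentiations does.

\begin{defi}\label{D:family}
Let $Z$ be a relatively closed pseudoconcave subset of $\bP\setminus\bP_\rN$, and put $Z_\rN=\overline Z\cap\bP_\rN$. We call $Z$ a {\bf complete family} if
$$Z\subset\Og^*\quad\text{and}\quad Z_\rN\subset A .$$
A real line {\bf belongs to the family} if it lies in $Z_\rN$.
\end{defi}

Our main result is the following.

\begin{theorem}\label{T:Exact}
Let $A$ be a data set and $x\in\Og^\circ$. The following are equivalent.
\begin{itemize}
\item[a)] The point $x$ is exactly reconstructible from $A$.
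\item[b)] Every real line through $x$ belongs to a complete family.
\item[c)] There are a neighborhood $\omega$ of $x$, a set $A'$ and a constant $C$ such that, for all $f\in\mD_\Og$,
$$|\Lambda_s\mR f|\le C\|\mR f\|_{C^2(A')}\quad\text{on every line that meets }\omega .$$
\end{itemize}
\end{theorem}

By \eqref{E:FBP}, c) implies $\sup_\omega|f|\le C\|\mR f\|_{C^2(A')}$. So the exactly reconstructible points form an open set, and two derivatives of the data always suffice. Moreover, if any exact method exists at $x$, then the filtered projections that enter \eqref{E:FBP} at $x$ can themselves be computed from the data.

\medskip

To state the second theorem, we introduce two even functions on $\uS^1\times\rN$:
$$\zeta=e^{2i\phi},\qquad\eta=s\,e^{i\phi}.$$
Let $\mI$ be the complex linear span of the products $\zeta^j\eta^k=s^ke^{i(k+2j)\phi}$ with $j\ge1$ and $k\ge0$. For $f\in C_0^\infty(\rN^2)$, the moment $\int s^k\mR f\,ds$ is a homogeneous polynomial of degree $k$ in $\theta$. This gives the Helgason--Ludwig consistency conditions
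\begin{equation}\label{E:HL}
\int_{\uS^1\times\rN}Q\,\mR f\,d\theta\,ds=0\quad\text{for all }Q\in\mI .
\end{equation}
For a pair $X=(X_1,X_2)$ of bounded self-adjoint operators on a nonzero Hilbert space, we define a compact set of lines by
$$\Sigma(X)=\{(\theta,s):\ s\in\spec(\theta\cdot X)\},\qquad\theta\cdot X=\theta_1X_1+\theta_2X_2 .$$

\begin{theorem}\label{T:Unique}
Let $A$ be a data set, with set of missing lines $K$. The following are equivalent.
\begin{itemize}
\item[a)] If a distribution $f$ is supported in $\Og$ and $\mR f=0$ on $A$, then $f=0$.
\item[b)] There is no pair $X$ with $\Sigma(X)\subset K$.
\item[c)] There is $Q\in\mI$ with $\re Q>0$ on $K$.
\end{itemize}
Assume that these conditions hold and that every line through $x\in\Og^\circ$ lies in $A$. Then there are $A'$, $C$ and $\alpha\in(0,1)$ such that, for all $f\in\mD_\Og$,
\begin{equation}\label{E:Holder}
|f(x)|\le C\Big(\|\mR f\|_{C^2(A')}+\|\mR f\|_{C^2(A')}^{\alpha}\,\|f\|_{L^1}^{1-\alpha}\Big).
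\end{equation}
\end{theorem}

\subsection{Where exact reconstruction is possible}\label{S:possible}
Let $\Gamma\subset\bP$ be an algebraic curve such that every line of $\Gamma$ meeting $\Og$ is real and lies in $A$. The non-real points are dense in $\Gamma$. So $\Gamma\setminus\bP_\rN$ is a complete family, and all real lines of $\Gamma$ belong to it. Here are three examples.

\medskip

\noindent{\bf Degree one.} Let $\Gamma$ be the pencil of lines through a point outside $\Og$, possibly at infinity. Its non-real lines miss $\Og$. It gives a complete family exactly when the fan-beam (or parallel-beam) projection from that point is untruncated. This yields the condition of \cite{NDCK,CNGR}.

\medskip

\noindent{\bf Degree two.} Suppose that $\Og\subset\{|y_2|<1\}$ and that all lines meeting the segment $I=\{0\}\times[-1,1]$ are measured. For $c>0$, consider the conic
$$\xi_2^2-\tau^2=c\,\xi_1^2 .$$
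Its real lines satisfy $|\tau|\le|\xi_2|$, so they meet $I$. If one of its lines vanishes at $y\in\Og$, then
$$(y_1^2+c)\,\xi_1^2+2y_1y_2\,\xi_1\xi_2+(y_2^2-1)\,\xi_2^2=0 .$$
This real quadratic form is indefinite, so the line is real. These conics, the horizontal pencil and the pencil through $(0,1)$ together contain all real lines through any point of $I\cap\Og^\circ$. This yields the condition of \cite{NCP} for such a segment.

\medskip

\noindent{\bf Higher degree.} Identify $\rN^2$ with $\cN$, and let $\Og$ lie in the open unit disc. Fix integers $m,n\ge1$ and a number $c$ with $|c|=1$. For $w\in\cN\setminus 0$, put
$$\ell(y)=w_1+w_2-y-w_1w_2\,\bar y,\qquad w_1=c\,w^n,\quad w_2=w^{-m}.$$
If $|w|=1$, this is the real line through the points $w_1,w_2$ of the unit circle. If $|w|\ne1$, it misses $\Og$. Indeed, $\ell(y)=0$ means $w_2=(y-w_1)/(1-\bar yw_1)$, whereas $w_1$ and $w_2$ lie on opposite sides of the circle. As $w\to0$ or $\infty$, $\ell$ tends to the line at infinity. Thus the chords whose endpoints turn in opposite directions, with any fixed rational ratio of speeds, form a complete family once they are measured. Such a family can be used in place of a fan-beam projection.

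\medskip

We do not claim that algebraic curves suffice for every data set. The necessity in Theorem~\ref{T:Exact} is proved for the larger class of Definition~\ref{D:family}.

\subsection{Where it is impossible}
Theorem~\ref{T:Exact} also gives a geometric obstruction (Proposition~\ref{P:touch}). The real lines of a complete family cannot lie on one side of a smooth curve of lines whose envelope, at the line of contact, is inside $\Og$. We apply this to the truncated configuration studied in \cite{DNCK}.

\begin{coro}\label{C:FOV}
Let $V$ be an open disc whose boundary meets $\partial\Og$ at exactly two points. Assume that one of the two open arcs of $\partial V$ between them lies in $\Og^\circ$, and that the other lies outside $\Og$. The chord joining the two points cuts $V$ into open pieces $V_{\rm in}$ and $V_{\rm out}$, bounded by the first and the second arc. Let $A$ consist of the real lines that meet $V$ or miss $\Og$. Then $x\in\Og^\circ$ is exactly reconstructible if and only if $x\in V_{\rm out}$.
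\end{coro}

These data determine $f$ \cite[Theorem 1.2]{IM}, so \eqref{E:Holder} holds throughout $V\cap\Og^\circ$. All singularities in $V$ are visible. Nevertheless, exact stable reconstruction stops at the chord. The method of \cite{DNCK} goes beyond the chord by inverting a one-dimensional truncated Hilbert transform, which is ill-posed \cite{ADK}. The corollary shows that no other use of the two-dimensional data can restore an estimate of the form \eqref{E:exact} there.

\subsection{Uniqueness}
By Theorem~\ref{T:Unique}, uniqueness is always certified by a single consistency condition of the form c). For limited angle data, one can take a trigonometric polynomial in $2\phi$ with mean zero that is positive at the missing angles.

Condition c) persists when $K$ is slightly enlarged. On the other hand, a distribution violating a) becomes smooth after mollification, which enlarges $\Og$ and $K$ arbitrarily little. So the theorem describes smooth objects as well.

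As an illustration, let $A$ consist of the lines that miss $\Og$ or meet an open convex set $V\subset\Og$. Assume that both sets are symmetric about the origin, with support functions $h_\Og$ and $h_V$. If $\Sigma(X)\subset K$ and $v$ is a unit vector, then
$$h_V(\theta)\le\|(\theta\cdot X)v\|\le h_\Og(\theta).$$
The middle term is the support function of an ellipse. So uniqueness holds if no ellipse fits between $V$ and $\Og$, in agreement with the criterion of H\"agg \cite{Hagg}. Estimate \eqref{E:Holder} adds that the interior problem is then H\"older stable in $V$, with no prior knowledge of $f$ in $V$.

\subsection{Main ideas and structure of the proofs}
By \eqref{E:Plemelj}, the data and their Hilbert transform are the imaginary and real parts of the boundary values of $F$. On a complete family, the maximum principle controls the imaginary parts of $\tau F$, $\xi_1F$ and $\xi_2F$. A barrier of Hopf type then controls the real part of $F$ (Section~\ref{S:Model}). For a pencil, the result corresponds to the fan-beam identity of Hamaker, Smith, Solmon and Wagner \cite{HSSW}.

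For the converse (Section~\ref{S:Proof}), we take a plurisubharmonic hull of the measured lines. It is pseudoconcave, by a standard version of Rossi's local maximum principle \cite{Ro}. If it does not reach some line through $x$, we solve a $\bar\partial$ equation to construct objects that are not small at $x$ but have exponentially small data. This use of $\bar\partial$ near a totally real set is in the spirit of H\"ormander and Wermer \cite{HW}. Proposition~\ref{P:touch} is a counterpart of the Holmgren-type arguments of Boman and Quinto \cite{BQ}.

Theorem~\ref{T:Unique} rests on the fact that $\mI$ is closed under multiplication. The pair $X$ is obtained as in the Agler--Young model of $\Gamma$-isometries \cite{AY}. The distribution attached to $X$ comes from the Weyl calculus \cite{An}; see also \cite{SW}.

\section{Model estimates near a real line}\label{S:Model}

In this section, $Z$ is a complete family, $p\in Z_\rN$, and $y^0\in p\cap\Og^\circ$. We use the chart at $(p,y^0)$. For $0<r\le r_0$, we put
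$$Z_+=\{z\in Z:\ |z|<r,\ \im z_1>0\}.$$
By Lemma~\ref{L:wedge}, $\im z_1\ne0$ on $Z\cap\{|z|<r\}$. Complex conjugation maps $Z$ to a complete family with the same real lines. We may therefore assume that $0$ lies in the closure of $Z_+$.

\begin{lemma}\label{L:Hopf}
Let $q\in Z_+$ with $|q|<r/2$, and let $M\ge0$. Let $u$ be pluriharmonic near $Z_+$, with $u\le M$ on $Z_+$. Assume that
$$\limsup_{Z_+\ni z\to t}u(z)\le M|t-\re q|^2$$
at every real limit point $t$ of $Z_+$ with $|t|<r$. Then $u(q)\le CM\im q_1$, where $C$ depends only on $r$ and $C_0$.
\end{lemma}

\begin{proof}
Let $M'=M\max(1,4/r^2)$. A sequence leaving all compact subsets of $Z_+$ accumulates only at real points or on the sphere $|z|=r$. On that sphere, $|z-\re q|\ge r/2$. By \eqref{E:barrier}, in both cases $u-M'\beta_{\re q}$ has upper limit at most $0$. Lemma~\ref{L:max} gives
$$u(q)\le M'\beta_{\re q}(q)\le2rC_0M'\im q_1 .\qedhere$$
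\end{proof}

\begin{prop}\label{P:Hilbert}
Let $A'$ contain in its interior all the lines of $Z_\rN$ that meet $\Og$. Then
$$|\mH\mR f(p)|\le C\|\mR f\|_{C^1(A')}\quad\text{for all }f\in\mD_\Og .$$
\end{prop}

\begin{proof}
We may assume that $f$ is real. Put $\eps=\|\mR f\|_{C^1(A')}$.

The functions $\tau F$, $\xi_1F$ and $\xi_2F$ are homogeneous of degree zero, so they are holomorphic functions on $\Og^*$. At real lines that miss $\Og$, they are real. At the other lines of $Z_\rN$, the cluster values of their imaginary parts are at most $C\eps$ in absolute value, by Lemma~\ref{L:bv}. The set $Z$ lies in the affine chart $\{\ell(y^0)\ne0\}$. So Lemma~\ref{L:max} bounds these imaginary parts by $C\eps$ on all of $Z$. In the chart $z$, this gives
\begin{equation}\label{E:im}
|\im F(z)|+|\im(z_1F(z))|\le C\eps\quad\text{on }Z_+ .
\end{equation}

Choose $r$ so small that the real lines with $|t|\le r$ lie in $A'$. Then $b$ and its gradient are bounded by $C\eps$ there. Fix $q\in Z_+$ with $|q|<r/2$, write $t^q=\re q$, and let
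$$u(z)=\im\big((z_1-t^q_1)F(z)\big)+b(t^q)\,\re(z_1-t^q_1).$$
This function is pluriharmonic, and $|u|\le C\eps$ on $Z_+$ by \eqref{E:im}. By Lemma~\ref{L:bv}, its limit at a real point $t$ is
$$(t_1-t_1^q)\big(b(t^q)-b(t)\big),$$
which is at most $C\eps|t-t^q|^2$ in absolute value. Lemma~\ref{L:Hopf}, applied to $\pm u$, gives $|u(q)|\le C\eps\im q_1$.

Now $u(q)=\im q_1\cdot\re F(q)$. Hence $|\re F(q)|\le C\eps$, with $C$ independent of $q$. Letting $q\to0$ and using Lemma~\ref{L:bv}, we obtain $|a(0)|\le C\eps$.
\end{proof}

\begin{prop}\label{P:touch}
There is no constant $c$ such that $t_1\le c\,t_2^2$ for all $t\in Z_\rN$ near $0$.
\end{prop}

\begin{proof}
Suppose that there is one, and let $w=z_1-cz_2^2$. If $r$ is small, Lemma~\ref{L:wedge} gives
$$\im w=\im z_1-2c\re z_2\im z_2\ge\tfrac12\im z_1>0\quad\text{on }Z_+ .$$
The function $u=\re\sqrt w$, defined by the principal branch, is pluriharmonic near $Z_+$ and bounded. At the real limit points of $Z_+$ we have $w\le0$, so $u$ tends to $0$ there. Lemma~\ref{L:Hopf} gives $u(q)\le C\im q_1$ for $q\in Z_+$ near $0$. On the other hand,
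$$u(q)\ge\frac{\im w(q)}{2|w(q)|^{1/2}}\ge\frac{\im q_1}{4|w(q)|^{1/2}} .$$
The two bounds are incompatible as $q\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:FOV}, assuming Theorem~\ref{T:Exact}]
If $x\in V_{\rm out}$, every line through $x$ meets the outer arc, and so contains a point of $V\setminus\Og$. The pencil through that point gives a complete family. If $x\notin V$, some line through $x$ is not in $A$. Since the exactly reconstructible points form an open set, it remains to rule out $x\in V_{\rm in}$.

Let $\Theta$ be the arc of outer normals of $V$ along the closed inner arc. Let $(\theta_0,s_0)$, with $\theta_0\in\Theta$, be the line through $x$ parallel to the chord. Suppose that it belongs to a complete family $Z$.

We write $h$ for support functions. The lines $(\theta,h_V(\theta))$ with $\theta\in\Theta$ meet $\Og$ and miss $V$, so they are not in the compact set $Z_\rN$. Choose a closed solid ellipse $W\subset V_{\rm in}$ so close to the chord, in the Hausdorff distance, that $h_W(\theta_0)<s_0$ and that the following holds. For each of the two endpoints $\theta$ of $\Theta$, no line $(\theta,s)$ with $h_W(\theta)\le s\le h_V(\theta)$ lies in $Z_\rN$.

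Put $h_\rho=(1-\rho)h_W+\rho h_V$. Let $\rho\in[0,1]$ be the largest number such that $p=(\theta_*,h_\rho(\theta_*))\in Z_\rN$ for some $\theta_*\in\Theta$. It exists because $h_W(\theta_0)<s_0<h_V(\theta_0)$. We have $\rho<1$, and $\theta_*$ is interior to $\Theta$. So $Z_\rN\subset\{s\le h_\rho(\theta)\}$ near $p$.

The line $p$ touches the body $(1-\rho)W+\rho\overline V$ at a point $y^0$. This point is a convex combination of a point of $W\subset\Og^\circ$, with positive weight, and a point of the closed inner arc. Hence $y^0\in\Og^\circ$. With the origin at $y^0$, the smooth function $h_\rho$ and its derivative vanish at $\theta_*$. So, in the chart at $(p,y^0)$, we get $t_1\le c\,t_2^2$ on $Z_\rN$ near $0$. This contradicts Proposition~\ref{P:touch}.
\end{proof}

\section{Proof of Theorem~\ref{T:Exact}}\label{S:Proof}

We place the origin at $x$. The implication c)$\Rightarrow$a) follows from \eqref{E:FBP}.

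\subsection{Proof that b) implies c)}
Let $p$ be a line through $0$. Take a complete family to which it belongs, and a set $A'$ as in Proposition~\ref{P:Hilbert}. Fix $\gamma>1$ so close to $1$ that the dilation by $\gamma$ maps $A'$ into $A$.

Consider the maps $T(y)=\gamma Oy+y'$, where $O$ is a rotation. If $O$ is close to the identity and $y'$ is close to $0$, then $T^{-1}\Og\subset\Og$, and $T(A')$ stays in a fixed compact set $A_p\subset A$. For $f\in\mD_\Og$ we then have $f\circ T\in\mD_\Og$ and
$$\mR(f\circ T)(\theta,s)=\gamma^{-1}\mR f(O\theta,\gamma s+y'\cdot O\theta).$$
The same identity holds for $\mH\mR$. Proposition~\ref{P:Hilbert}, applied to $f\circ T$, gives
$$|\mH\mR f|\le C\|\mR f\|_{C^1(A_p)}$$
on all the lines $T(p)$. These lines fill a neighborhood of $p$.

We apply this estimate to $\partial_1f$ and $\partial_2f$, and use $\mR\partial_jf=\theta_j\partial_s\mR f$. We obtain $|\Lambda_s\mR f|\le C\|\mR f\|_{C^2(A_p)}$ near $p$. Finitely many such neighborhoods cover the lines through $0$, and hence all lines meeting a small disc about $0$. This proves c).

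\subsection{Proof that a) implies b)}
Assume that \eqref{E:exact} holds at $x=0$, with given $A'$ and $k$.

\medskip

\noindent{\bf Step 1: all lines through $0$ are measured.} Suppose that $(\theta_0,0)\notin A'$. Take $\chi\in\mD_\Og$ with $\chi(0)=1$, supported so close to $0$ that the lines of $A'$ meeting $\supp\chi$ have normals bounded away from $\pm\theta_0$. Let $f_\lambda=\chi(y)e^{i\lambda\theta_0\cdot y}$. Integration by parts along each line shows that $\mR f_\lambda\to0$ in $C^k(A')$ as $\lambda\to\infty$. Since $f_\lambda(0)=1$, this contradicts \eqref{E:exact}. So $A'$ contains all lines through $0$.

\medskip

\noindent{\bf Step 2: a hull.} Choose a compact set $S\subset A$ of ordinary lines whose interior in $\bP_\rN$ contains $A'$. Choose $\gamma>1$ such that the dilation by $\gamma^2$ maps $S$ into $A$. Put
$$\Og_1=\gamma^{-1}\Og\subset\Og^\circ,\qquad E=\bP_\rN\cup\{\ell\in\bP:\ \ell\text{ misses }\Og_1^\circ\}.$$
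The set $E$ is compact and contains $\Og_1^*$.

Let $\mU$ be the set of continuous functions $u:E\to[0,\infty)$ that are plurisubharmonic in $\Og_1^*$ and vanish on $S$. Let $Z_0\subset E$ be their common zero set, and put $Z=Z_0\setminus\bP_\rN$. The class $\mU$ is closed under sums and positive multiples. Hence, on any compact subset of $E\setminus Z_0$, some $u\in\mU$ is as large as we please. We claim:
\begin{itemize}
\item[i)] $Z$ is pseudoconcave in $\bP\setminus\bP_\rN$.
\item[ii)] Every real line of $Z_0$ that meets $\Og_1^\circ$ lies in $S$.
\item[iii)] Every real line through $0$ lies in $\overline Z$.
\end{itemize}

These claims imply b). Indeed, let $Z'$ be the image of $Z$ under the dilation of the plane by $\gamma^2$. It is pseudoconcave by i). Its lines miss $\gamma\Og^\circ\supset\Og$. By ii), each line of $Z'_\rN$ either lies in the image of $S$ or misses $\Og$, and so lies in $A$. Thus $Z'$ is a complete family. The dilation fixes the lines through $0$, so they all belong to $Z'$ by iii).

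\medskip

\noindent{\bf Step 3: proof of i) and ii).} Suppose that a strictly plurisubharmonic function $\varphi$ has a local maximum on $Z$ at $q$, with $\varphi(q)=0$. After subtracting a small multiple of $|z-q|^2$, the maximum is strict. So there are $\delta>0$ and a small closed ball $B$ about $q$, disjoint from $\bP_\rN$, such that $\varphi<-\delta$ on $Z\cap\partial B$.

The compact set $E\cap\partial B\cap\{\varphi\ge-\delta\}$ is disjoint from $Z_0$. Choose $u\in\mU$ with $u>\varphi+\delta$ on it. Then $\varphi+\delta/2<u$ on all of $E\cap\partial B$. The function equal to $\max(u,\varphi+\delta/2)$ on $E\cap B$, and to $u$ elsewhere, therefore belongs to $\mU$. It is positive at $q\in Z_0$, a contradiction. This proves i).

Now let $p\notin S$ be a real line containing a point $y^0\in\Og_1^\circ$. We use the chart at $(p,y^0)$ and Lemma~\ref{L:wedge} for $\Og_1$. Choose $r\le r_0$ so that the ball $|z|\le r$ is disjoint from $S$. Let $u=\max(0,r^2/2-\beta_0)$ on the part of $E$ in this ball, and $u=0$ elsewhere. By \eqref{E:barrier}, $u$ vanishes near $|z|=r$. Since $\im z_1\ne0$ on the part of $\Og_1^*$ in the ball, $u$ is plurisubharmonic in $\Og_1^*$. Thus $u\in\mU$ and $u(p)>0$. This proves ii).

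\medskip

\noindent{\bf Step 4: a $\bar\partial$ problem.} Suppose that iii) fails for a line $p$ through $0$. We use the chart at $(p,0)$, and choose $r>0$ such that $Z$ has no point with $|z|\le3r$. The compact set
$$E\cap\{|z|\le2r,\ |\im z|\ge r/2\}$$
is disjoint from $Z_0$. Choose $u\in\mU$ with $u\ge5r^2$ on it, and put $\varphi=u-r^2/2$.

Let $\chi\in C_0^\infty(\{|z|<2r\})$ equal $1$ for $|z|\le r$. For $\lambda\ge1$, let
$$G_\lambda(z)=\lambda^2z_1e^{-\lambda z\cdot z}.$$
We extend $G_\lambda$ as a function of $(\tau,\xi)$ homogeneous of degree $-1$, and $\chi$ as one of degree $0$. We have $-\re(z\cdot z)=2|\im z|^2-|z|^2$. For $r\le|z|\le2r$, this is at most $-r^2/2$ if $|\im z|\le r/2$, and it is always at most $4r^2$. Hence
\begin{equation}\label{E:weight}
|G_\lambda|\le2r\lambda^2e^{\lambda\varphi}\quad\text{on }E\cap\{r\le|z|\le2r\}.
\end{equation}

Since $0\in\Og_1$, the set $\Og_1^*$ lies in the affine chart $\tau=1$, with coordinates $\xi\in\cN^2$. There it is the complement of the union of the complex hyperplanes $\{\xi\cdot y=1\}$, $y\in\Og_1\setminus 0$. It is therefore pseudoconvex.

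We use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho2}. If $\Psi$ is plurisubharmonic on a pseudoconvex open set in $\cN^2$, and $\nu$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\nu|^2e^{-\Psi}<\infty$, then $\bar\partial v=\nu$ has a solution with
$$\int|v|^2e^{-\Psi}(1+|\xi|^2)^{-2}\le\int|\nu|^2e^{-\Psi}.$$
We take $\Psi=2\lambda\varphi+3\log(1+|\xi|^2)$ and $\nu=\bar\partial(\tau\chi G_\lambda)=\tau G_\lambda\,\bar\partial\chi$. The derivatives of $z=(1/\xi_1,-\xi_2/\xi_1)$ are bounded on $\supp\chi$. So $|\nu|\le C\lambda^2e^{\lambda\varphi}$ by \eqref{E:weight}. We obtain $v_\lambda$ with
\begin{equation}\label{E:L2}
\int_{\Og_1^*}|v_\lambda|^2e^{-2\lambda\varphi}(1+|\xi|^2)^{-5}\le C\lambda^4 ,
\end{equation}
such that
$$F_\lambda=\chi G_\lambda-v_\lambda/\tau$$
is holomorphic over $\Og_1^*$ and homogeneous of degree $-1$.

\medskip

\noindent{\bf Step 5: boundary values.} Let $s$ be non-real and bounded. For a suitable $c>0$, all $(\tau,\xi)$ within distance $c|\im s|$ of $(s,\theta)$ satisfy $|\ell(y)|\ge|\im s|/2$ on $\Og_1$. In particular they lie over $\Og_1^*$, and $|\tau|\ge|\im s|/2$. We use \eqref{E:L2} and the Cauchy estimates on these balls. They show that each derivative of $F_\lambda(\theta,s)$ is bounded by $C_\lambda|\im s|^{-N}$, where $N$ depends only on the order of the derivative.

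Near $S$ we have better bounds. The function $\varphi$ is continuous on $E$ and equals $-r^2/2$ on $S$. So there is a neighborhood $U$ of $S$ in $\bP$ such that $\varphi\le-r^2/4$ on $E\cap U$, and $|\im z|\le r/2$ on $U\cap\{|z|\le3r\}$. On $U\cap\{r\le|z|\le3r\}$, the function $G_\lambda$ and each of its derivatives are exponentially small as $\lambda\to\infty$. Consider the two holomorphic functions
\begin{equation}\label{E:two}
F_\lambda-G_\lambda\ \text{ on }\Og_1^*\cap\{|z|<3r\},\qquad F_\lambda\ \text{ on }\Og_1^*\setminus\{|z|\le r\}.
\end{equation}
In $U$, each differs from $-v_\lambda/\tau$ by an exponentially small function. The same Cauchy estimates therefore bound each of their derivatives by
\begin{equation}\label{E:small}
Ce^{-c_1\lambda}|\im s|^{-N},\qquad c_1>0 .
\end{equation}
This holds for $(\theta,\re s)\in S$ and small $\im s\neq 0$, in the regions $|z|\le5r/2$ and outside $|z|<3r/2$, respectively.

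A holomorphic function of $s$ that is bounded by $M|\im s|^{-N}$ on one side of an interval has a boundary value there. It is a distribution of order at most $N+1$, with bounds proportional to $M$ \cite[Theorem 3.1.11]{Ho1}. Fix an even function $\psi\in C_0^\infty(-\delta,\delta)$ with $\psi''(0)\ne0$. We take $\delta$ so small that $\Og$ contains the $\delta$-neighborhood of $\Og_1$. We also require that, for $(\theta,s)\in A'$, the segment $\{(\theta,s+\sigma):|\sigma|\le\delta\}$ lie in the interior of $S$ and in the interior of one of the two regions above. Let $*$ denote convolution in $s$. The functions
$$F_\lambda^\pm(\theta,\cdot)=F_\lambda(\theta,\cdot\pm i0)*\psi$$
are smooth on $\uS^1\times\rN$. By \eqref{E:two} and \eqref{E:small}, for every $j$,
\begin{equation}\label{E:close}
\|F_\lambda^\pm-(\chi G_\lambda)*\psi\|_{C^j(A')}\le C_je^{-c_1\lambda}.
\end{equation}

\medskip

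\noindent{\bf Step 6: objects with small data.} Put $g_\lambda=\frac i{2\pi}(F_\lambda^+-F_\lambda^-)$. This function is smooth. It is even, because $F_\lambda$ is odd. It vanishes on the lines that miss $\Og$, because $F_\lambda(\theta,\cdot)$ is holomorphic off the interval $\theta\cdot\Og_1$.

Since $F_\lambda$ is holomorphic near the line at infinity, for large $|s|$ we have
$$F_\lambda(\theta,s)=\sum_{j\ge0}m_j(\theta)\,s^{-j-1},$$
where $m_j$ is a homogeneous polynomial of degree $j$. As $\psi$ is even and $|\theta|=1$, the function $F_\lambda*\psi$ has an expansion of the same form. It vanishes at infinity and has jump $-2\pi ig_\lambda$, so it is the Cauchy integral of $g_\lambda$. Therefore $\int s^jg_\lambda\,ds$ is a homogeneous polynomial of degree $j$ in $\theta$, for every $j$.

By Helgason's range and support theorems \cite[Chapter II]{Nat}, a smooth even function with these moments, vanishing on the lines that miss $\Og$, is the Radon transform of an element of $\mD_\Og$. So $g_\lambda=\mR f_\lambda$ with $f_\lambda\in\mD_\Og$. By \eqref{E:Plemelj}, $\pi\mH\mR f_\lambda=\frac12(F^+_\lambda+F_\lambda^-)$.

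From \eqref{E:close}, we get
\begin{equation}\label{E:data}
\|\mR f_\lambda\|_{C^k(A')}\le Ce^{-c_1\lambda}.
\end{equation}
Since $A'$ contains the lines through $0$, \eqref{E:FBP} and \eqref{E:close} also give
$$f_\lambda(0)=\frac1{4\pi^2}\int_{\uS^1}\int_\rN(\chi G_\lambda)(\theta,s)\,\psi'(-s)\,ds\,d\theta+O(e^{-c_1\lambda}).$$
The integrand is even in $(\theta,s)$. Changing variables by \eqref{E:chart}, we see that the double integral equals
$$2\int_{\rN^2}\lambda^2t_1e^{-\lambda|t|^2}\,\chi(t)\,\psi'\Big(\frac{-t_1}{\sqrt{1+t_2^2}}\Big)\frac{dt}{1+t_2^2}.$$
Since $\int\lambda^2t_1^2e^{-\lambda|t|^2}dt=\pi/2$, this tends to $-\pi\psi''(0)$. Thus
$$f_\lambda(0)\to-\frac{\psi''(0)}{4\pi}\ne0 .$$
Together with \eqref{E:data}, this contradicts \eqref{E:exact}. Claim iii) follows, and Theorem~\ref{T:Exact} is proved. \qed

\section{Proof of Theorem~\ref{T:Unique}}\label{S:Proof2}

We may assume that $K$ is nonempty. Let $\mathcal P$ be the algebra of polynomials in $\zeta$, $\bar\zeta$ and $\eta$. It separates ordinary lines, and it is closed under conjugation because
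\begin{equation}\label{E:real}
\bar\eta=\bar\zeta\eta .
\end{equation}
So $\mathcal P$ is dense in the continuous functions on any compact set of ordinary lines.

\medskip

\noindent{\bf Proof that a) implies b).} Suppose that $\Sigma(X)\subset K$, and let $v$ be a unit vector. The function $h(\xi)=\langle e^{-i\xi\cdot X}v,v\rangle$ is entire on $\cN^2$, and $h(0)=1$. Every line of $K$ meets $\Og$, so $\spec(\theta\cdot X)\subset\theta\cdot\Og$. The Lie product formula gives
$$|h(\xi)|\le\exp\Big(\max_{y\in\Og}\,y\cdot\im\xi\Big).$$
By the Paley--Wiener--Schwartz theorem, $h(\xi)=\langle f,e^{-i\xi\cdot y}\rangle$ for a nonzero distribution $f$ supported in $\Og$. By the Fourier slice theorem, $\mR f(\theta,\cdot)$ is the spectral measure of $\theta\cdot X$ at $v$. So $\mR f$ is supported in $K$, and a) fails.

\medskip

\noindent{\bf Proof that b) implies c).} Suppose that c) fails. The real subspace $\re\mI$ of $C(K)$ is then disjoint from the open cone of positive functions. By the Hahn--Banach theorem, there is a probability measure $\mu$ on $K$ that annihilates $\re\mI$, and hence $\mI$.

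Let $\mathscr H$ be the closure in $L^2(\mu)$ of the polynomials in $\zeta$ and $\eta$. Then $\zeta\mathscr H$ is the closure of $\mI$, so it is orthogonal to the constant $1$. Hence
$$\mathscr E=\mathscr H\ominus\zeta\mathscr H\neq\{0\}.$$
The spaces $\zeta^n\mathscr E$, $n\in\mathbb Z$, are mutually orthogonal, and $\mathscr H=\mathscr E\oplus\zeta\mathscr E\oplus\zeta^2\mathscr H$.

For $e\in\mathscr E$ and $h\in\mathscr H$, \eqref{E:real} gives $\langle\eta e,\zeta^2h\rangle=\langle e,\zeta\eta h\rangle=0$. Therefore
$$\eta e=B_0e+\zeta B_1e$$
for some bounded operators $B_0,B_1$ on $\mathscr E$. For $e'\in\mathscr E$, we have
$$\langle B_1e,e'\rangle=\langle\eta e,\zeta e'\rangle=\langle e,\eta e'\rangle=\langle e,B_0e'\rangle ,$$
so $B_1=B_0^*$. Write $B_0=\frac12(X_1+iX_2)$, with $X_1$ and $X_2$ self-adjoint.

We identify $\bigoplus_n\zeta^n\mathscr E$ with the $\mathscr E$-valued $L^2$ functions on the circle, so that $\zeta$ acts as multiplication by the variable $e^{2i\phi}$. Then $\eta$ acts as multiplication by
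$$B_0+e^{2i\phi}B_0^*=e^{i\phi}\,\theta\cdot X .$$
So each $P\in\mathcal P$ acts on this subspace of $L^2(\mu)$ as multiplication by the normal operators $P(\theta,\theta\cdot X)$. Comparing norms, we obtain
$$\max_{\Sigma(X)}|P|\le\max_K|P|\quad\text{for all }P\in\mathcal P .$$
By the density of $\mathcal P$, this forces $\Sigma(X)\subset K$. So b) fails.

\medskip

\noindent{\bf Proof that c) implies a).} Let $K'$ be a compact neighborhood of $K$ on which $\re Q>0$. After multiplying $Q$ by a small positive number, we have $|1-Q|\le\rho<1$ on $K'$. For positive integers $n$ and $L$, put
$$e_n=Q^n\sum_{j<Ln}\binom{n+j-1}{j}(1-Q)^j .$$
This is a polynomial in $\zeta$ and $\eta$ that is divisible by $\zeta^n$. On $K'$, the corresponding infinite series sums to $Q^{-n}$. So, for $\rho<\rho_1<1$,
$$|1-e_n|\le2^n(1-\rho_1)^{-n}(\rho/\rho_1)^{Ln}\quad\text{on }K'.$$
Fixing $L$ large, and using $\binom{n+j-1}{j}\le2^{n+j}$, we get
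\begin{equation}\label{E:en}
|1-e_n|\le2^{-n}\ \text{ on }K',\qquad|e_n|\le C^n\ \text{ on the lines meeting }\Og .
\end{equation}

Let $f\in C_0^\infty(\rN^2)$, with $\mR f$ supported in $K'$. For $P\in\mathcal P$ and large $n$, we have $Pe_n\in\mI$. By \eqref{E:HL} and \eqref{E:en}, $\int P\,\mR f=0$. Hence $\mR f=0$, and so $f=0$. If $f$ is a distribution as in a), this argument applies to its convolution with any mollifier of sufficiently small support. So again $f=0$.

\medskip

\noindent{\bf Proof of \eqref{E:Holder}.} Place the origin at $x$. This does not change a), so c) holds in the new coordinates. Choose $K'$ as above, and so small that $0<c\le s^2\le M$ on $K'$. Let $\kappa$ be a smooth even function, supported in $K'$ and equal to $1$ near $K$. Let $A'$ be the set of lines in $\supp(1-\kappa)$ that meet $\Og$, and put $\eps=\|\mR f\|_{C^2(A')}$. By \eqref{E:FBP},
$$f(0)=\frac1{4\pi}\int_{\uS^1}\Lambda_s\big((1-\kappa)\mR f\big)(\theta,0)\,d\theta-\frac1{4\pi^2}\int\kappa\,s^{-2}\,\mR f\,d\theta\,ds .$$
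The first term is at most $C\eps$ in absolute value.

For the second, let
$$Q_n=e_n\,M^{-1}\sum_{j<n}(1-s^2/M)^j .$$
Since $s^2=\bar\zeta\eta^2$, we have $Q_n\in\mI$. By \eqref{E:en}, there are $\rho_2<1$ and $C_2>1$ such that $|s^{-2}-Q_n|\le C\rho_2^n$ on $K'$, and $|Q_n|\le C_2^n$ on the lines meeting $\Og$. By \eqref{E:HL},
$$\int\kappa\,s^{-2}\,\mR f=\int\kappa\,(s^{-2}-Q_n)\,\mR f-\int(1-\kappa)\,Q_n\,\mR f .$$
Therefore, for every $n\ge1$,
$$|f(0)|\le C\big(\rho_2^n\|f\|_{L^1}+C_2^n\eps\big).$$
If $\eps\ge\|f\|_{L^1}$, we take $n=1$. If $\eps=0$, we let $n\to\infty$. Otherwise, we take the least $n$ with $(C_2/\rho_2)^n\ge\|f\|_{L^1}/\eps$. This gives \eqref{E:Holder} with $\alpha=\log(1/\rho_2)/\log(C_2/\rho_2)$. \qed

\end{document}
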